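\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Mass concentration at all times]{Mass concentration at all times for $L^2$ solutions of the mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimensions $d\geq4$, every $L^2_x$ blowup solution of $iu_t+\Delta u=-|u|^{4/d}u$ concentrates the mass of the ground state in parabolic windows at all times near the blowup time. There is no assumption of symmetry or additional regularity, and no bound on the mass. The result follows from a regularity criterion that tests concentration on one time slice.

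In dimensions $d\leq3$ we obtain a partial result, in which the window is enlarged by an explicit spacetime integral of the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the formation of singularities for the focusing equation
\begin{equation}\label{nls}
iu_t+\Delta u=F(u),\qquad F(u):=-|u|^{4/d}u,
\end{equation}
on $\R^d$, when the initial data lie only in the scale-invariant space $L^2_x$.

\subsection{The mass-critical equation}
Throughout, we write
\[
p:=\frac{2(d+2)}d,\qquad M(f):=\int_{\R^d}|f|^2\,dx,\qquad S_I(u):=\int_I\int_{\R^d}|u|^p\,dx\,dt .
\]

\begin{definition}[Solutions and blowup]
A \emph{solution} on an interval $I$ is a function that belongs to $C^0_tL^2_x\cap L^p_{t,x}$ on compact subintervals of $I$ and obeys the Duhamel formula for \eqref{nls}. A solution on $[0,T)$, with $0<T\leq\infty$, \emph{blows up at time $T$} if $S_{[0,T)}(u)=\infty$.
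\end{definition}

Cazenave and Weissler \cite{CW} showed that each $u(0)\in L^2_x$ generates a unique maximal solution. Its mass $M(u)$ is conserved, and it blows up at any finite endpoint of its lifespan.

Let $Q$ be the ground state, that is, the positive radial decaying solution of $\Delta Q+Q^{1+4/d}=Q$. Its mass is the threshold for blowup.

\begin{theorem}[Scattering below the ground state, \cite{Dodson}]\label{T:Dodson}
If $M(u(0))<M(Q)$, then $u$ is global and $S_\R(u)<\infty$.
\end{theorem}

For spherically symmetric data, this was proved earlier by Killip, Tao, and Visan \cite{KTV} when $d=2$, and by Killip, Visan, and Zhang \cite{KVZ} when $d\geq3$.

\subsection{The concentration problem}
In view of Theorem~\ref{T:Dodson}, one expects a blowup solution to gather at least the mass $M(Q)$ into a small ball. To discuss this, set
\[
\mathcal C(f;R):=\sup_{x_0\in\R^d}\int_{|x-x_0|\leq R}|f(x)|^2\,dx .
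\]

For $H^1_x$ solutions that blow up at a finite time $T$, it is classical that
\[
\liminf_{t\to T}\mathcal C(u(t);R)\geq M(Q)\quad\text{for each }R>0;
\]
see \cite{MT,Nawa}. Zhang \cite{Zhang} has recently shown that such solutions concentrate at finitely many fixed points, as conjectured by Merle and Rapha\"el. These arguments use conservation of energy.

For $L^2_x$ solutions, Bourgain \cite{Bourgain} proved in two dimensions that some positive amount of mass concentrates at the scale $(T-t)^{1/2}$ along a sequence of times. This was extended to other dimensions in \cite{BV,Keraani}. Concentration of the mass $M(Q)$ in parabolic windows is known in three forms.
\begin{itemize}
\item If $M(u)<2M(Q)$, it occurs at all times near $T$. This follows from Theorem~\ref{T:Dodson} and the work of Keraani \cite{Keraani}; see also \cite{BV,MV}.
\item For arbitrary mass, it occurs along a sequence of times. The argument is due to Killip, Tao, and Visan \cite{KTV}, and Theorem~\ref{T:Dodson} removes their symmetry assumption. Kwak and Kwon \cite{KK} reduced the window to $\eps(T-t)^{1/2}$, again along a sequence.
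\item For spherically symmetric solutions with $d\geq2$, Kwak and Kwon \cite{KK} proved strong convergence outside the balls $\{|x|\leq\eps(T-t)^{1/2}\}$. This yields concentration at all times near $T$.
\end{itemize}

To our knowledge, it has remained open whether a general solution of large mass must concentrate at all times. The obstruction, emphasized in \cite{Keraani,KTV,MV}, is \emph{quadratic oscillation}. At a given time, the mass responsible for the next collapse could be spread thinly over a large region, with a phase that will focus it later. A solution might then disperse and refocus infinitely often.

\subsection{Main results}
We rule out this behaviour in four and more dimensions.

\begin{theorem}[Concentration at all times]\label{T:main}
Let $d\geq4$, and let $u$ be a solution to \eqref{nls} on $[0,T)$ that blows up at time $T$. Then
\begin{equation}\label{liminf}
\liminf_{t\to T}\mathcal C\bigl(u(t);R(t)\bigr)\geq M(Q)
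\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $T<\infty$ and $(T-t)^{-1/2}R(t)\to\infty$ as $t\to T$;
\item[(ii)] $T=\infty$ and $t^{-1/2}R(t)\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The constant $M(Q)$ is optimal, as is shown by $e^{it}Q$ and its pseudoconformal transform.

Theorem~\ref{T:main} is a consequence of an estimate that is uniform over all solutions of bounded mass. Given a solution $u$ on $[0,t_0]$ and $\tau>0$, define the length
\begin{equation}\label{rho}
\rho(t_0,\tau):=
\begin{cases}
\tau^{1/2}, & d\geq4,\\[1ex]
\displaystyle\tau^{1/2}+\biggl(\int_0^{t_0}\Bigl(\frac{\tau}{t_0+\tau-t}\Bigr)^{\frac d2}\|F(u(t))\|_{L^1_x}\,dt\biggr)^{\frac2d}, & d\leq3.
\end{cases}
\end{equation}
The integral is finite because $2<1+\frac4d<p$ when $d\leq3$.

\begin{theorem}[Regularity from one time slice]\label{T:slice}
Let $d\geq1$, $M_0>0$, and $\eps>0$. There exist $\delta,C>0$, depending only on $d,M_0,\eps$, with the following property. Suppose that $u$ is a solution on $[0,t_0]$ with $M(u)\leq M_0$, and that for some $\tau>0$,
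\begin{gather}
\mathcal C\bigl(u(t_0);\delta^{-1}\rho(t_0,\tau)\bigr)\leq M(Q)-\eps,\label{H1}\\
\|e^{it\Delta}u(0)\|_{L^p_{t,x}([t_0,t_0+\tau]\times\R^d)}\leq\delta.\label{H2}
\end{gather}
Then $u$ extends to $[0,t_0+\tau]$, and $S_{[t_0,t_0+\tau]}(u)\leq C$.
\end{theorem}

\begin{remarks}
1. Hypothesis \eqref{H2} concerns the free evolution of $u(0)$, not that of $u(t_0)$. For a fixed solution it holds automatically on short intervals.

2. For $d\geq4$, nothing is assumed about $S_{[0,t_0]}(u)$. The solution may have come arbitrarily close to blowup, arbitrarily often, before time $t_0$.

3. Hypothesis \eqref{H2} cannot be dropped. A rescaling of the pseudoconformal transform of $e^{it}Q$ can be arbitrarily spread out at time $t_0=0$ and still blow up at time $\tau$.
\end{remarks}

In low dimensions, Theorem~\ref{T:slice} has the following consequence.

\begin{corollary}[Low dimensions]\label{C:low}
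Let $d\leq3$, and let $u$ blow up at time $T<\infty$. Then \eqref{liminf} holds whenever $R(t)/\rho(t,T-t)\to\infty$. In particular, it holds whenever
\begin{equation}\label{lowwindow}
\frac{R(t)}{(T-t)^{1/2}\,S_{[0,t]}(u)^{\frac{4-d}{2d}}}\to\infty .
\end{equation}
If $F(u)\in L^1_{t,x}([0,T)\times\R^d)$, then \eqref{liminf} also holds for every fixed $R>0$.
\end{corollary}

For the cubic equation in the plane, this gives concentration at all times in shrinking windows for every solution with $S_{[0,t]}(u)=o((T-t)^{-1})$. These are the solutions whose spacetime norm grows more slowly than that of the pseudoconformal solution.

Corollary~\ref{C:low} falls short of a solution to the problem when $d\leq3$. In particular, we do not settle the two-dimensional case that motivated it. We are unable to remove the second term in \eqref{rho}, and we do not know whether some such term is necessary.

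Our last result describes the singular part of a solution when $d\geq4$. Profile decompositions are recalled in Section~\ref{S:prelim}.

\begin{theorem}[Absence of quadratic oscillation]\label{T:profiles}
Let $d\geq4$, and let $u$ blow up at time $T\leq\infty$. There exists $u_+\in L^2_x$ such that $e^{-it\Delta}u(t)\rightharpoonup u_+$ weakly as $t\to T$, and
\[
M(u)-M(u_+)\geq M(Q).
\]
Moreover, let $t_n\to T$. In any profile decomposition of a subsequence of
\[
v_n:=u(t_n)-e^{it_n\Delta}u_+,
\]
the following hold:
\begin{enumerate}
\item[(i)] no profile carries a time translation, that is, $\sigma_n^j\equiv0$ for all $j$;
\item[(ii)] for each $j$, we have $\lambda_n^j\lesssim_j(T-t_n)^{1/2}$ if $T<\infty$, and $\lambda_n^j\lesssim_jt_n^{1/2}$ if $T=\infty$;
\item[(iii)] at least one profile has mass at least $M(Q)$.
\end{enumerate}
\end{theorem}

The remainder in such a decomposition is small in the Strichartz norm. We do not claim that it is small in $L^2_x$.

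\subsection{Outline of the proof}
By Theorem~\ref{T:Dodson} and the nonlinear profile decomposition, the conclusion of Theorem~\ref{T:slice} can fail only if $u(t_0)$ contains a profile of mass at least $M(Q)$ that is active during $[t_0,t_0+\tau]$. By \eqref{H1}, this profile must still be far from its focus at time $t_0$.

We pair $u$ with a free wave modelled on the profile and follow the pairing back to time zero. The free wave is dispersed throughout this interval, and we show that the nonlinearity hardly changes the pairing. The profile was therefore already present in $e^{it\Delta}u(0)$, contrary to \eqref{H2}.

The dimension enters through the identity
\begin{equation}\label{Fnorm}
\|F(u(t))\|_{L_x^{2d/(d+4)}}=M(u)^{\frac{d+4}{2d}}.
\end{equation}
The exponent $2d/(d+4)$ is at least one exactly when $d\geq4$. In that case, free waves decay in the dual space at the integrable rate $|t|^{-2}$. When $d\leq3$, a bubble of size $\lambda$ contributes $\lambda^{(d-4)/2}$ to $\|F(u)\|_{L^1_x}$, which is not controlled by the mass.

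The tools are not new. Identity \eqref{Fnorm} underlies Tao's theory of weak solutions in high dimensions \cite{TaoWeak}. Testing the Duhamel formula against dispersed waves in order to isolate radiation is an idea from his work on attractors for mass-supercritical equations \cite{TaoAttractor}; see also \cite{TVZ}. The observation made here is that the resulting estimate is uniform under all the symmetries of \eqref{nls}. It can therefore be applied to individual profiles without any control on the past of the solution.

Section~\ref{S:prelim} collects known results, and Section~\ref{S:pair} contains the pairing estimate. Theorem~\ref{T:slice} is proved in Section~\ref{S:slice}. The remaining results are deduced in Sections~\ref{S:conc} and~\ref{S:state}.

\section{Notation and linear estimates}\label{S:prelim}

\subsection{Some notation}
We write $X\lesssim Y$ if $X\leq CY$. The constant may depend on $d$ and on any parameters displayed as subscripts. We use $\langle f,g\rangle:=\int f\bar g\,dx$ and $\langle s\rangle:=(1+s^2)^{1/2}$.

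\begin{definition}[Frames]
A \emph{frame} is a unitary operator on $L^2_x$ of the form
\[
\Gamma=g_{\xi,x_0,\lambda}\,e^{i\sigma\Delta},\qquad
[g_{\xi,x_0,\lambda}f](x):=\lambda^{-d/2}e^{ix\cdot\xi}f\Bigl(\frac{x-x_0}\lambda\Bigr),
\]
where $\xi,x_0\in\R^d$, $\lambda>0$, and $\sigma\in\R$.
\end{definition}

By scaling and Galilean invariance,
\begin{equation}\label{frame}
\bigl|[e^{it\Delta}\Gamma f](x)\bigr|=\lambda^{-d/2}\Bigl|[e^{i(\sigma+t/\lambda^2)\Delta}f]\Bigl(\frac{x-x_0-2t\xi}{\lambda}\Bigr)\Bigr|.
\end{equation}
Thus the wave $e^{it\Delta}\Gamma f$ focuses at time $-\lambda^2\sigma$. Moreover,
\begin{equation}\label{frameLp}
\|e^{it\Delta}\Gamma f\|_{L^p_{t,x}([0,1]\times\R^d)}=\|e^{it\Delta}f\|_{L^p_{t,x}([\sigma,\sigma+\lambda^{-2}]\times\R^d)}.
\end{equation}

\subsection{Free waves}
We use the Strichartz inequality $\|e^{it\Delta}f\|_{L^p_{t,x}}\lesssim\|f\|_{L^2_x}$. We also use the dispersive estimate for Schwartz functions $\psi$:
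\begin{equation}\label{disp}
\|e^{is\Delta}\psi\|_{L^r_x}\lesssim_\psi\langle s\rangle^{-d(\frac12-\frac1r)}\qquad\text{for }2\leq r\leq\infty.
\end{equation}

\begin{lemma}[The size of a profile]\label{L:size}
Let $f_n$ be bounded in $L^2_x$. Let $\Gamma_n$ be frames, with parameters $(\xi_n,x_n,\lambda_n,\sigma_n)$, such that $\Gamma_n^{-1}f_n\rightharpoonup\phi$. If $R_n/(\lambda_n\langle\sigma_n\rangle)\to\infty$, then
\[
\liminf_{n\to\infty}\mathcal C(f_n;R_n)\geq M(\phi).
\]
\end{lemma}

\begin{proof}
For Schwartz $\psi$ we have $\|xe^{is\Delta}\psi\|_2\leq\|x\psi\|_2+2|s|\|\nabla\psi\|_2$. By Chebyshev's inequality and density,
\[
\lim_{A\to\infty}\ \sup_{s\in\R}\int_{|x|\geq A\langle s\rangle}|e^{is\Delta}\phi|^2\,dx=0 .
\]
Hence the mass of $\Gamma_n\phi$ outside $B_n:=\{|x-x_n|\leq R_n\}$ tends to zero. Therefore
\[
\|\phi\|_2^2=\lim_{n\to\infty}\langle f_n,\Gamma_n\phi\rangle\leq\|\phi\|_2\liminf_{n\to\infty}\|f_n\|_{L^2(B_n)},
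\]
which gives the claim.
\end{proof}

\subsection{Profiles and stability}
We quote three standard results. The first is due to Merle and Vega \cite{MV} for $d=2$, to Carles and Keraani \cite{CK} for $d=1$, and to B\'egout and Vargas \cite{BV} in general. See also \cite{KV}.

\begin{theorem}[Linear profiles]\label{T:lp}
Let $f_n$ be bounded in $L^2_x$. After passing to a subsequence, there are at most countably many nonzero $\phi^j\in L^2_x$ and asymptotically orthogonal frames $\Gamma_n^j$, with parameters $(\xi_n^j,x_n^j,\lambda_n^j,\sigma_n^j)$, such that
\[
f_n=\sum_{j\leq J}\Gamma_n^j\phi^j+w_n^J,\qquad
\lim_{J}\limsup_{n\to\infty}\|e^{it\Delta}w_n^J\|_{L^p_{t,x}(\R\times\R^d)}=0 .
\]
For each $j$, we have $(\Gamma_n^j)^{-1}f_n\rightharpoonup\phi^j$, and either $\sigma_n^j\equiv0$ or $\sigma_n^j\to\pm\infty$. For each $J$,
\[
M(f_n)=\sum_{j\leq J}M(\phi^j)+M(w_n^J)+o(1).
\]
\end{theorem}

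Here asymptotic orthogonality means that $(\Gamma_n^j)^{-1}\Gamma_n^k\to0$ in the weak operator topology when $j\neq k$. The limit in $J$ is taken up to the number of profiles. Deleting finitely many terms $\Gamma^j_n\phi^j$ from $f_n$ leaves a decomposition of the same kind.

The second result is the nonlinear profile decomposition \cite{Keraani,BV,TVZ,KV}, combined with Theorem~\ref{T:Dodson}. The latter guarantees that all the nonlinear profiles below are global and have finite spacetime norm.

\begin{proposition}[Profiles below the threshold]\label{P:np}
In Theorem~\ref{T:lp}, suppose that $M(\phi^j)<M(Q)$ for every $j$. Then for large $n$ the solution $\tilde u_n$ with $\tilde u_n(0)=f_n$ is global, and $\limsup_nS_\R(\tilde u_n)<\infty$.
\end{proposition}

The third is stability under perturbations that are bounded in mass but small only in the Strichartz norm.

\begin{lemma}[Stability, {\cite[Theorem 3.7]{KV}}]\label{L:stab}
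For each $A>0$ there exist $\eta,B>0$ with the following property. Let $\tilde u$ be a solution on a compact interval $I\ni0$, and let $f\in L^2_x$. Suppose that $M(\tilde u)+M(f)+S_I(\tilde u)\leq A$ and
\[
\|e^{it\Delta}(f-\tilde u(0))\|_{L^p_{t,x}(I\times\R^d)}\leq\eta .
\]
Then the solution $u$ with $u(0)=f$ exists on $I$, and $S_I(u)\leq B$.
\end{lemma}

\section{Pairing with dispersed waves}\label{S:pair}

The following estimate limits how much a solution can emit into, or absorb from, a single free wave. For $d\geq4$, the bound does not involve the spacetime norm of the solution.

\begin{lemma}[Pairing estimate]\label{L:pair}
Let $u$ be a solution on $[a,b]$. Let $\psi$ be a Schwartz function, $\Gamma$ a frame, and $t_0\in\R$. Define
\[
\Psi(t):=e^{i(t-t_0)\Delta}\Gamma\psi,\qquad s(t):=\sigma+\frac{t-t_0}{\lambda^2},
\]
and
\[
D:=\bigl|\langle u(b),\Psi(b)\rangle-\langle u(a),\Psi(a)\rangle\bigr|.
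\]
If $d\geq4$, then
\begin{equation}\label{pairhigh}
D\lesssim_\psi M(u)^{\frac{d+4}{2d}}\int_{s(a)}^{s(b)}\frac{ds}{\langle s\rangle^2}.
\end{equation}
If $d\leq3$, then
\begin{equation}\label{pairlow}
D\lesssim_\psi\int_a^b\frac{\|F(u(t))\|_{L^1_x}}{\bigl(\lambda\langle s(t)\rangle\bigr)^{d/2}}\,dt .
\end{equation}
The implicit constants do not depend on $\Gamma$, $t_0$, $a$, or $b$.
\end{lemma}

\begin{proof}
On $[a,b]$ we have $F(u)\in L^{p'}_{t,x}$ and $\Psi\in L^p_{t,x}$. The Duhamel formula therefore gives
\[
\langle u(b),\Psi(b)\rangle-\langle u(a),\Psi(a)\rangle=-i\int_a^b\langle F(u(t)),\Psi(t)\rangle\,dt .
\]
By \eqref{frame} and \eqref{disp},
\begin{equation}\label{PsiLr}
\|\Psi(t)\|_{L^r_x}\lesssim_\psi\bigl(\lambda\langle s(t)\rangle\bigr)^{-d(\frac12-\frac1r)}.
\end{equation}
Taking $r=\infty$ proves \eqref{pairlow}.

For $d\geq4$, take $r=2d/(d-4)$, understood as $r=\infty$ when $d=4$. This exponent is dual to $2d/(d+4)$, and the right side of \eqref{PsiLr} becomes $\lambda^{-2}\langle s(t)\rangle^{-2}$. Estimate \eqref{pairhigh} now follows from H\"older's inequality, \eqref{Fnorm}, and the change of variables $ds=\lambda^{-2}dt$.
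\end{proof}

\section{Regularity from one time slice}\label{S:slice}

We now prove Theorem~\ref{T:slice}. Its hypotheses and conclusion are invariant under scaling. We may therefore take $\tau=1$ and translate time so that the distinguished slice is $t=0$.

Suppose that the theorem fails for some $M_0$ and $\eps$. Then there are solutions $u_n$ on intervals $[-a_n,0]$, with $M(u_n)\leq M_0$, such that
\begin{gather}
\mathcal C(u_n(0);n\rho_n)\leq M(Q)-\eps,\label{c1}\\
\|L_n\|_{L^p_{t,x}([0,1]\times\R^d)}\leq\tfrac1n,\qquad\text{where }L_n(t):=e^{i(t+a_n)\Delta}u_n(-a_n),\label{c2}
\end{gather}
and such that either $u_n$ does not extend to time $1$ or $S_{[0,1]}(u_n)>n$. Here $\rho_n\geq1$ is the length \eqref{rho}. Thus $\rho_n=1$ if $d\geq4$, while for $d\leq3$,
\begin{equation}\label{c3}
\int_{-a_n}^0\frac{\|F(u_n(t))\|_{L^1_x}}{(1+|t|)^{d/2}}\,dt\leq\rho_n^{d/2}.
\end{equation}

Apply Theorem~\ref{T:lp} to the sequence $u_n(0)$, and let
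\[
\mathcal B:=\{j:\ M(\phi^j)\geq M(Q)\}.
\]
This set is finite by mass decoupling. The main step is to show that the profiles it indexes are inactive on $[0,1]$.

\begin{proposition}[Large profiles are inactive]\label{P:inactive}
For every $j\in\mathcal B$,
\[
\lim_{n\to\infty}\|e^{it\Delta}\Gamma_n^j\phi^j\|_{L^p_{t,x}([0,1]\times\R^d)}=0 .
\]
\end{proposition}

\begin{proof}
Suppose not. We drop the superscript $j$ and pass to subsequences freely.

\smallskip
\emph{Step 1: The parameters of the profile.}
By \eqref{frameLp}, the $L^p_{t,x}$ norm of $e^{it\Delta}\phi$ over the time interval $K_n:=[\sigma_n,\sigma_n+\lambda_n^{-2}]$ is bounded away from zero. We may assume that both endpoints of $K_n$ converge in $[-\infty,\infty]$. Since $e^{it\Delta}\phi\in L^p_{t,x}$, there is a fixed compact interval $K$ of positive length such that
\begin{equation}\label{K}
K\subset K_n\ \text{ for all large }n
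\qquad\text{and}\qquad
\|e^{it\Delta}\phi\|_{L^p_{t,x}(K\times\R^d)}>0 .
\end{equation}
The inclusion has three consequences. First, $\lambda_n\lesssim1$. Second, $\sigma_n$ is bounded above. Third, the focusing time $s_n:=-\lambda_n^2\sigma_n$ obeys
\begin{equation}\label{sn}
s_n\leq1-\lambda_n^2\inf K\lesssim1 .
\end{equation}

Suppose that $\lambda_n\langle\sigma_n\rangle/\rho_n$ were bounded along a subsequence. Lemma~\ref{L:size}, with $R_n=n\rho_n$, would then contradict \eqref{c1}, because $M(\phi)\geq M(Q)$. Hence
\[
\lambda_n\langle\sigma_n\rangle/\rho_n\to\infty.
\]
Since $\lambda_n\lesssim1\leq\rho_n$ and $\sigma_n$ is bounded above, we conclude that
\begin{equation}\label{incoming}
\sigma_n\to-\infty\qquad\text{and}\qquad\frac{\lambda_n\rho_n}{s_n}\to0 .
\end{equation}
In particular, $s_n>0$ for large $n$.

\smallskip
\emph{Step 2: The profile is present in the free wave.}
Fix a Schwartz function $\psi$. Apply Lemma~\ref{L:pair} on $[-a_n,0]$, with $t_0=0$ and frame $\Gamma_n$. By unitarity of the free propagator, the quantity estimated there is
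\[
D_n=\bigl|\langle u_n(0)-L_n(0),\Gamma_n\psi\rangle\bigr|.
\]

If $d\geq4$, then \eqref{pairhigh} and \eqref{incoming} give
\[
D_n\lesssim_{\psi,M_0}\int_{-\infty}^{\sigma_n}\frac{ds}{\langle s\rangle^2}\to0 .
\]

If $d\leq3$, then \eqref{sn} shows that for $t\leq0$,
\[
\lambda_n\bigl\langle\sigma_n+t\lambda_n^{-2}\bigr\rangle\geq\frac{s_n+|t|}{\lambda_n}\gtrsim\frac{s_n}{\lambda_n}(1+|t|).
\]
Combining this with \eqref{pairlow}, \eqref{c3}, and \eqref{incoming}, we obtain
\[
D_n\lesssim_\psi\Bigl(\frac{\lambda_n\rho_n}{s_n}\Bigr)^{d/2}\to0 .
\]

Recall that $\Gamma_n^{-1}u_n(0)\rightharpoonup\phi$. The sequence $h_n:=\Gamma_n^{-1}L_n(0)$ is bounded in $L^2_x$, and Schwartz functions are dense. In either case, therefore, $h_n\rightharpoonup\phi$ weakly in $L^2_x$.

\smallskip
\emph{Step 3: Conclusion.}
By the Strichartz inequality, $e^{it\Delta}h_n\rightharpoonup e^{it\Delta}\phi$ weakly in $L^p_{t,x}$. Using weak lower semicontinuity of the norm, and then \eqref{K} and \eqref{frameLp}, we find
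\begin{align*}
0<\|e^{it\Delta}\phi\|_{L^p_{t,x}(K\times\R^d)}
&\leq\liminf_{n\to\infty}\|e^{it\Delta}h_n\|_{L^p_{t,x}(K_n\times\R^d)}\\
&=\liminf_{n\to\infty}\|L_n\|_{L^p_{t,x}([0,1]\times\R^d)}.
\end{align*}
This contradicts \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:slice}]
Remove the large profiles by setting
\[
f_n:=u_n(0)-\sum_{j\in\mathcal B}\Gamma_n^j\phi^j .
\]
Every profile of $f_n$ has mass less than $M(Q)$. By Proposition~\ref{P:np}, the solutions $\tilde u_n$ with data $f_n$ are global for large $n$, and $S_\R(\tilde u_n)$ is bounded. By Proposition~\ref{P:inactive},
\[
\|e^{it\Delta}(u_n(0)-f_n)\|_{L^p_{t,x}([0,1]\times\R^d)}\to0 .
\]
Lemma~\ref{L:stab} now shows that for large $n$, the solution $u_n$ extends to time $1$ with $S_{[0,1]}(u_n)$ bounded independently of $n$. This contradicts the choice of $u_n$.
\end{proof}

\section{The concentration results}\label{S:conc}

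\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:low}]
First let $T<\infty$ and $d\geq1$, and suppose that $R(t)/\rho(t,T-t)\to\infty$. If \eqref{liminf} fails, then there are $\eps>0$ and $t_n\to T$ such that
\[
\mathcal C(u(t_n);R(t_n))\leq M(Q)-\eps.
\]
Let $\delta$ be given by Theorem~\ref{T:slice} with $M_0=M(u)$, and take $t_0=t_n$ and $\tau=T-t_n$.

For large $n$ we have $R(t_n)\geq\delta^{-1}\rho(t_n,T-t_n)$, so \eqref{H1} holds. Hypothesis \eqref{H2} also holds for large $n$, because $e^{it\Delta}u(0)$ is a fixed element of $L^p_{t,x}$ and $T-t_n\to0$. Theorem~\ref{T:slice} gives $S_{[t_n,T)}(u)<\infty$, which is impossible. This proves Theorem~\ref{T:main}(i) and the first assertion of Corollary~\ref{C:low}.

For Theorem~\ref{T:main}(ii), apply the pseudoconformal transformation
\[
v(t,x):=|t|^{-d/2}e^{i|x|^2/4t}\,u\Bigl(-\frac1t,\frac xt\Bigr),\qquad -1\leq t<0 .
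\]
The function $v$ is a solution, and $S_{[-1,0)}(v)=S_{[1,\infty)}(u)=\infty$. For $t\geq1$,
\[
\mathcal C(u(t);R(t))=\mathcal C\bigl(v(-1/t);R(t)/t\bigr).
\]
The ratio of $R(t)/t$ to $(1/t)^{1/2}$ tends to infinity. Thus (ii) follows by applying (i) to a time translate of $v$.

It remains to prove the last two assertions of Corollary~\ref{C:low}. For $d\leq3$, H\"older's inequality in space gives
\[
\|F(u(s))\|_{L^1_x}\leq M(u)^{\frac d4}\Bigl(\int_{\R^d}|u(s)|^p\,dx\Bigr)^{1-\frac d4}.
\]
Since $\int_0^t\bigl(\frac{T-t}{T-s}\bigr)^2ds\leq T-t$, H\"older's inequality in time then yields
\[
\rho(t,T-t)\leq(T-t)^{1/2}\Bigl(1+M(u)^{1/2}\,S_{[0,t]}(u)^{\frac{4-d}{2d}}\Bigr).
\]
As $S_{[0,t]}(u)\to\infty$, this shows that \eqref{lowwindow} is sufficient. Finally, if $F(u)\in L^1_{t,x}$, then $\rho(t,T-t)\to0$ by dominated convergence, so any fixed $R$ is admissible.
\end{proof}

\section{The asymptotic state}\label{S:state}

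In this section $d\geq4$, and we prove Theorem~\ref{T:profiles}. Implicit constants may depend on $M(u)$.

\subsection{Existence of the weak limit}
Apply \eqref{pairhigh} with $\Gamma$ equal to the identity and $t_0=0$. For Schwartz $\psi$ and $0\leq a<b<T$, this gives
\[
\bigl|\langle e^{-ib\Delta}u(b)-e^{-ia\Delta}u(a),\psi\rangle\bigr|\lesssim_\psi\int_a^b\frac{ds}{\langle s\rangle^2}.
\]
The right side tends to zero as $a\to T$, whether or not $T$ is finite. Since $u$ is bounded in $L^2_x$, the weak limit $u_+$ exists. Expanding the square, we also obtain
\begin{equation}\label{massv}
M\bigl(u(t)-e^{it\Delta}u_+\bigr)\to M(u)-M(u_+)\qquad\text{as }t\to T .
\end{equation}

\subsection{The profiles}
Let $\phi$ be a profile of $v_n$, with frames $\Gamma_n$. Fix a Schwartz function $\psi$ with $\langle\phi,\psi\rangle\neq0$, and set
\[
\Psi_n(t):=e^{i(t-t_n)\Delta}\Gamma_n\psi.
\]
Then $\langle v_n,\Gamma_n\psi\rangle\to\langle\phi,\psi\rangle\neq0$. We estimate this pairing once from the future and once from the past.

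By the definition of $u_+$, for each $n$ we have
\[
\langle u(b),\Psi_n(b)\rangle\to\langle e^{it_n\Delta}u_+,\Gamma_n\psi\rangle\qquad\text{as }b\to T.
\]
Applying \eqref{pairhigh} on $[t_n,b]$ and letting $b\to T$, we obtain
\begin{equation}\label{future}
|\langle v_n,\Gamma_n\psi\rangle|\lesssim_\psi\int_{\sigma_n}^{\sigma_n+(T-t_n)/\lambda_n^2}\frac{ds}{\langle s\rangle^2}.
\end{equation}
Applying \eqref{pairhigh} on $[0,t_n]$ instead, and writing $\sigma_n':=\sigma_n-t_n/\lambda_n^2$, we obtain
\begin{equation}\label{past}
|\langle v_n,\Gamma_n\psi\rangle|\lesssim_\psi\bigl|\langle u(0)-u_+,\Psi_n(0)\rangle\bigr|+\int_{\sigma_n'}^{\sigma_n}\frac{ds}{\langle s\rangle^2}.
\end{equation}

To control the first term in \eqref{past}, note that
\[
\|\Psi_n(0)\|_{L^\infty_x}\lesssim_\psi\bigl(\lambda_n\langle\sigma_n'\rangle\bigr)^{-d/2}
\qquad\text{and}\qquad
\|\widehat{\Psi_n(0)}\|_{L^\infty_\xi}\lesssim_\psi\lambda_n^{d/2}.
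\]
Hence, for every Schwartz function $f$,
\[
|\langle f,\Psi_n(0)\rangle|\lesssim_{f,\psi}\min\bigl\{\lambda_n^{-d/2},\ \langle\sigma_n'\rangle^{-d/4}\bigr\},
\]
where the second bound is the geometric mean of the two preceding ones. By density,
\begin{equation}\label{weakzero}
\Psi_n(0)\rightharpoonup0\qquad\text{if }\lambda_n\to\infty\text{ or }|\sigma_n'|\to\infty .
\end{equation}

If $\sigma_n\to+\infty$, then the right side of \eqref{future} tends to zero. If $\sigma_n\to-\infty$, then $\sigma_n'\to-\infty$ as well, and the right side of \eqref{past} tends to zero by \eqref{weakzero}. Both are impossible, which proves (i).

Next, suppose that (ii) fails, and pass to a subsequence.
\begin{itemize}
\item If $T<\infty$, then $(T-t_n)/\lambda_n^2\to0$, so the right side of \eqref{future} tends to zero.
\item If $T=\infty$, then $t_n/\lambda_n^2\to0$ and $\lambda_n\to\infty$. By \eqref{weakzero}, the right side of \eqref{past} tends to zero.
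\end{itemize}
Either way we have a contradiction, which proves (ii).

Finally, suppose that every profile of $v_n$ has mass less than $M(Q)$. By Proposition~\ref{P:np}, the solutions with data $v_n$ are global for large $n$ and have uniformly bounded spacetime norms. Moreover,
\[
\|e^{it\Delta}(u(t_n)-v_n)\|_{L^p_{t,x}([0,T-t_n)\times\R^d)}=\|e^{it\Delta}u_+\|_{L^p_{t,x}([t_n,T)\times\R^d)}\to0 .
\]
For large $n$, Lemma~\ref{L:stab} therefore applies on every compact subinterval of $[0,T-t_n)$ that contains $0$, with a uniform bound. This gives $S_{[t_n,T)}(u)<\infty$, a contradiction, and so (iii) holds.

The inequality $M(u)-M(u_+)\geq M(Q)$ follows from (iii), mass decoupling, and \eqref{massv}. This completes the proof of Theorem~\ref{T:profiles}. \qed

\end{document}
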